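\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}

\def\til{\widetilde}
\def\hat{\widehat}
\def\D{\mathscr D}
\def\HH{\mathscr H}

\title{Flattening essential laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the leaf space of an essential lamination of a closed, orientable $3$--manifold can be made equivariantly planar if and only if its cataclysms are orderable. No hypothesis on the guts is needed. In particular, every tight essential lamination gives rise to a faithful action of the fundamental group on the circle.
\end{abstract}

\maketitle

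\section{Introduction}

A tree does not know left from right. Drawing it in the plane supplies this information, and organizes its ends into a circle. Any one tree is easy to draw. The difficulty begins when a group acts on the tree, and we ask for a drawing which the whole group respects.

\subsection{Laminations and trees}

Let $\Lambda$ be an essential lamination of a closed, orientable $3$--manifold $M$, in the sense of Gabai and Oertel \cite{GO}. The leaves of the lifted lamination $\til\Lambda$ are properly embedded planes in $\til M=\mathbb R^3$. Each leaf bounds two closed {\em half-spaces}. Finitely many leaves have a dual tree, whose directed edges correspond to the half-spaces they bound. If this tree is embedded in the plane, a walk around it puts a circular order on its directed edges.

\begin{defn}
A {\em flattening} of $\Lambda$ is a $\pi_1(M)$--invariant circular order on the set of all half-spaces which, for every finite set of leaves, comes from a planar embedding of the dual tree.
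\end{defn}

So a flattening draws the leaves as disjoint chords of a disk, equivariantly and with the correct pattern of separation. If equivariance is not required, this can always be done \cite{GK}.

The leaf space branches for two reasons. One is a complementary region with more than two boundary leaves. The other is a {\em cataclysm}: a set of at least two leaves which together form the limit of a monotone sequence of leaves. The lamination is {\em tight} if there are no cataclysms. It has {\em orderable cataclysms} if each cataclysm has a linear order invariant under its stabilizer.

\subsection{Earlier work}

Calegari and Dunfield \cite[\S 3]{CD} obtained faithful actions on the circle from laminations of atoroidal manifolds under two hypotheses: that the cataclysms are orderable, and that the guts are {\em solid tori}. The second hypothesis lets them fill in $\Lambda$ until each complementary region is a bundle of ideal polygons. The sides of a polygon come with a circular order. When the guts are handlebodies of higher genus, as they may be even in a non--Haken manifold, there is no such order in sight.

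The later constructions that we know of either work with polygons again, as in the recalibration of Boyer, Gordon and Hu \cite{BGH2}, or cut along tori \cite{BC,BGH1}. Circular orders on the cusps of manifolds with torus boundary are studied by Frankel, Schleimer and Segerman \cite{FSS}. The problem addressed here is whether general guts can obstruct a flattening. We show that they cannot.

\subsection{Circles and gaps}

Our method has a parallel in Calegari's {\em Promoting essential laminations} \cite{Cal}, which builds on the universal circle of Thurston and Calegari--Dunfield. There, the circles at infinity of a family of surfaces are amalgamated along the tree which parameterizes them. The result is controlled by showing that what lies beyond a branch is confined to a single {\em gap} of a circle, and in this way a foliation produces laminations transverse to it.

We start from the lamination instead, and look for the transverse surfaces inside its complementary regions. Their circles at infinity are amalgamated along a tree, and confinement to gaps is what keeps the induction going (lemma~\ref{gluing}). The resulting circle orders the boundary leaves.

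The surfaces come from a variant of the sutured hierarchies of Gabai \cite{Ga} and Scharlemann \cite{Sch}, used with ideal surfaces as in Lackenby \cite{La}. In our variant the sutures may have negative Euler characteristic, so no foliation is available, and the induction ends with the Lucchesi--Younger theorem \cite{LY} in place of a product.

\subsection{Statement of results}

\S~\ref{orders} proves an amalgamation theorem for circular orders. \S~\ref{sutured} develops the sutured manifold theory. \S~\ref{circle} combines them to prove the following.

\begin{thmB}
Let $Y$ be a compact, connected, orientable, irreducible $3$--manifold with incompressible boundary. Then the set of boundary components of $\til Y$ has a $\pi_1(Y)$--invariant circular order.
\end{thmB}

\S~\ref{flattening} extends this to noncompact complementary regions, and deduces our main result.

\begin{thmA}
An essential lamination $\Lambda$ of a closed, orientable $3$--manifold $M$ has a flattening if and only if it has orderable cataclysms. In this case, and in particular if $\Lambda$ is tight, $\pi_1(M)$ acts faithfully on $S^1$ by orientation--preserving homeomorphisms, preserving a nonempty lamination of $S^1$.
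\end{thmA}

It follows that such an $M$ has a finite cyclic cover with left--orderable fundamental group. Theorem A does not produce an action on the circle from a lamination with a non--orderable cataclysm; see \S~\ref{questions}.

\subsection{Notation}

A tilde denotes a universal cover, or a preimage in the universal cover. A {\em lift} of a surface is a component of its preimage. A {\em lamination of $S^1$} is a closed set of pairwise unlinked pairs of distinct points. We use the loop theorem and Haken finiteness freely; see \cite{Ja}.

\section{Circular orders}\label{orders}

This section is purely combinatorial. Its main result is theorem~\ref{amalgam}.

\subsection{Cuts, circles and planar trees}

A {\em circular order} on a set $X$ is an alternating function $\omega$ from triples of distinct points to $\{\pm1\}$ which satisfies the cocycle identity. We write $(a,b)$ for the set of $x$ with $\omega(a,x,b)=1$, and $[a,b]$ for its union with $\{a,b\}$. A {\em cut} is a linear order on $X$ inducing $\omega$. Cuts restrict to subsets.

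A nonempty $X$ can be {\em unrolled} to a linearly ordered set $\hat X$ with an increasing automorphism $\tau$, so that $X=\hat X/\tau$ and each interval $[x,\tau x)$ is a fundamental domain whose order is a cut. The unrolling is unique, and its automorphisms over $X$ are the powers of $\tau$. A nonempty proper initial segment $I\subset\hat X$ determines a cut, namely the order on $\tau I\setminus I$.

\begin{lem}\label{realize}
Let a countable group $G$ preserve a circular order on a countable set $Z$, and suppose the stabilizer of some $z\in Z$ is left--orderable. Then $Z$ embeds, preserving order and equivariantly, in a circle on which $G$ acts faithfully by orientation--preserving homeomorphisms.
\end{lem}
\begin{proof}
Let $H$ be the stabilizer. Insert the ordered coset $gH$ immediately after each point $gz$. This gives an invariant circular order on $Z\sqcup G$. Replace each point by a copy of $\mathbb Q$, and take the order completion.
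\end{proof}

A tree is {\em planar} if the edges at each vertex are circularly ordered. Walking around a finite planar tree orders its directed edges circularly, and the pairs coming from distinct edges are unlinked. This order is compatible with passing to subtrees and with collapsing edges. In particular it is defined for infinite planar trees too.

\subsection{Amalgamation}

Two compatible orders can be merged by inserting one in the gaps of the other. To do this equivariantly along a tree one must break ties consistently, and for groups this is not always possible \cite{BG,CG}. We break ties using the rise index of Dicks and \v Suni\'c \cite{DS}.

\begin{thm}\label{amalgam}
Let $G$ act on a tree $T$, preserving an orientation of the edges, and on a set $X=\bigcup_v X_v$, where $v$ ranges over the vertices and $gX_v=X_{gv}$. Suppose that:
\begin{enumerate}
\item For each $x$, the vertices $v$ with $x\in X_v$ span a subtree $T_x$. For each edge $e=uv$, the set $X_e=X_u\cap X_v$ is nonempty.
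\item The $X_v$ are circularly ordered, equivariantly, and these orders agree on each $X_e$.
\item For each $v$, the stabilizer in $G_v$ of any cut of $X_v$ preserves some linear order on the edges at $v$.
\end{enumerate}
Then $X$ has a $G$--invariant circular order extending the orders on the $X_v$.
\end{thm}
\begin{proof}
Unroll the $X_v$, and glue them along the unrollings of the $X_e$. Since $T$ is a tree, we get a set $\hat X$ with an action of a central extension $\hat G$ of $G$ by $\langle\tau\rangle$, which respects the linear orders on the $\hat X_v$. By (3) we can choose, equivariantly, a linear order $<_I$ on the edges at $v$ for every nonempty proper initial segment $I$ of every $\hat X_v$.

For a subtree $U$ put $\hat X_U=\bigcup_{v\in U}\hat X_v$. We show by induction on finite $U$ that the following rule linearly orders $\hat X_U$. Note that when it does, each $\hat X_v$ with $v\in U$ is unbounded in both directions in $\hat X_U$, because $\hat X_e$ is unbounded in the two sets adjacent to it.

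{\noindent\bf The rule:} If $x,y$ lie in a common $\hat X_v$, use its order. Otherwise let $v_0,\dots,v_n$ be the shortest path from $T_x$ to $T_y$, with edges $e_1,\dots,e_n$, and put
$$W(x,y)=\hat X_{[v_0,v_{n-1}]}\cap\hat X_{[v_1,v_n]}$$
Points of $W(x,y)$ have already been compared with $x$ and $y$. If $x<w<y$ for some such point $w$, declare $x<y$ and call $w$ a {\em witness}. Do the same with $x,y$ interchanged.

If there is no witness, say $x,y$ are {\em tied}. They then determine the same nonempty proper initial segment $I_i$ of $\hat X_{v_i}$ for $0<i<n$. Put
$$r(x,y)=\sum_{i=1}^n\epsilon_i+\sum_{i=1}^{n-1}\delta_i$$
Here $\epsilon_i=\pm1$ according as $e_i$ points towards $v_n$ or not, and $\delta_i=\pm1$ according as $e_i<_{I_i}e_{i+1}$ or not. This number is odd and antisymmetric. Declare $x<y$ if $r(x,y)>0$.

The rule is consistent: if $x<w<y$ and $y<w'<x$, then $w'<w$ in $\hat X_{[v_0,v_{n-1}]}$, whereas $w<w'$ in $\hat X_{[v_1,v_n]}$. It remains to exclude a cycle on three points of $\hat X_U$. By induction we may assume that for each terminal vertex of $U$, one of the three points has a subtree meeting $U$ only in that vertex. So there are two cases.

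{\noindent\bf Case (i): $U$ is a segment.}
Let $x,y$ be points at its two ends, named so that the cycle is $x<z<y<x$. Then $z\notin W(x,y)$, so $T_z$ meets $U$ in only one end. We take this to be the end of $x$; the other case is symmetric. Then $W(z,y)=W(x,y)$. A witness $z<w<y$ would give $x<w<y$, and a witness $y<w<x$ would give $y<w<z$. So both pairs are tied, with the initial segments determined by $y$. But then $r(x,y)=r(z,y)$, a contradiction.

{\noindent\bf Case (ii): $U$ is a tripod.}
The points lie at its three ends, and $x<y<z<x$. Suppose $w$ is a witness for $x<y$. If $w$ comes from a vertex on the leg of $x$, center included, then $w<z$ by induction, and $w$ is a witness for $x<z$. If it comes from the leg of $y$, then $z<w$ by induction, and $w$ is a witness for $z<y$. Both are impossible. By symmetry all three pairs are tied, and they determine the same initial segments wherever their paths overlap. In $r(x,y)+r(y,z)+r(z,x)$ everything now cancels except three terms at the center, whose sum is $\pm1$. But the sum is at least $3$.

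So $\hat X$ is linearly ordered. The order is $\hat G$--invariant, and every $\tau$--orbit is increasing and unbounded in both directions. It therefore descends to the required circular order.
\end{proof}

\section{Sutured manifolds with cusps}\label{sutured}

In this section we set up a relative Thurston norm \cite{Th}, and use it to decompose manifolds. The arguments follow the usual ones for annular sutures.

\subsection{Cusps and surfaces}

Let $N$ be a compact, oriented, irreducible $3$--manifold, and let $V\subset\partial N$ be a compact subsurface with $\pi_1$--injective components. Let $R$ be the closure of $\partial N\setminus V$. For connected $N$, the components of $\til V$ are the {\em cusps}, and we denote the set of cusps by $X(N)$. A proper arc in $R$, or an arc in $N$ with its ends in $V$, is {\em essential} if its lifts join distinct cusps.

\begin{defn}
A {\em surface in $(N,V)$} is an oriented, properly embedded surface $F$ such that $\partial F\cap R$ is a union of essential arcs, and no component is a sphere or a disk with boundary in $V$. These arcs are the {\em sides} of $F$, and the components of $F\cap V$ are its {\em corners}. Its {\em area} is
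$$a(F)=-2\chi(F)+\#\{\text{sides}\}$$
We say $F$ is {\em reduced} if its components are $\pi_1$--injective, and no lift has two corners in the same cusp.
\end{defn}

Since sides are essential, no disk has exactly one side. So every component has nonnegative area. Area is additive under cutting along circles, and along arcs with ends in $V$, if the new arcs are counted as sides. The components of area zero are tori, annuli without sides, and disks with two sides, which we call {\em bigons}.

Let $f$ be a lift of a reduced surface which meets $V$. The set $X_f$ of cusps meeting $f$ has a {\em natural} circular order, coming from the orientation of $f$. If a side runs from $a$ to $b$ in the boundary orientation, then $(a,b)$ contains no point of $X_f$.

\begin{lem}\label{cyclic}
A group of deck transformations which preserves $f$ and a cut of $X_f$ is cyclic.
\end{lem}
\begin{proof}
This is clear for area zero. Otherwise the component covered by $f$ has a hyperbolic structure with geodesic sides and with its corners at infinity, so that $X_f\subset S^1_\infty$. The cut determines a point or closed arc of $S^1_\infty$. So the group is discrete and torsion free, and fixes a point at infinity.
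\end{proof}

\begin{lem}\label{tree}
Let $S$ be reduced, with every component meeting $V$. Cut $(N,V)$ along $S$ to get $(N',V')$. Then $N'$ is irreducible and $V'$ is $\pi_1$--injective. Let $T$ be the tree dual to $\til S$, and $N_v$ the piece of $\til N$ at the vertex $v$. Then the cusps of $N_v$ form a subset $X_v$ of $X(N)$. These subsets satisfy (1) of theorem~\ref{amalgam}, and $X_e=X_s$ where $s$ is the lift of $S$ dual to $e$.
\end{lem}
\begin{proof}
Irreducibility is standard. A cusp is simply connected, and $\til S$ cuts it along arcs and lines. The dual tree of this decomposition maps to $T$ injectively on edges, since $S$ is reduced. So it embeds in $T$, and the cusp meets each $N_v$ in an empty or simply connected set. Everything follows.
\end{proof}

\subsection{Minimizing area}

A {\em sutured structure} on $(N,V)$ is a decomposition $R=R_+\cup R_-$ into subsurfaces which meet along finitely many essential arcs, called {\em seams}. Orient $R_+$ by the outward normal and $R_-$ by the inward normal, so that they induce the same orientation on each seam. The components of $R_+$ and of $R_-$ are the {\em faces}. We require that each face meets $V$, and becomes a surface in $(N,V)$ when pushed inside. We allow $R=\emptyset$.

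Let $E$ be a finite family of disjoint essential arcs in $R$ which includes the seams. Thicken the arcs to bands, and let $V_E$ be the union of $V$ with the bands. An {\em $E$--surface} is a surface in $(N,V)$ whose sides run along the bands. For a class $z\in H_2(N,V_E)$ represented by an $E$--surface, let $\|z\|$ be the least area of such a representative. Both $R_+$ and $R_-$ represent the same class, which we denote by $\rho$.

\begin{lem}\label{norm}
The following hold.
\begin{enumerate}
\item An $E$--surface of least area in its class is reduced, provided that no component is a null--homologous torus or sideless annulus.
\item $\|z+z'\|\le\|z\|+\|z'\|$.
\item $\|n\rho\|=n\|\rho\|$ for $n\ge0$.
\item $\|\rho\|$ does not depend on $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $F$ be such a surface. A {\em $V$--compression} is a boundary compression along a disk which meets $\partial N$ in an arc of $V$, and meets $F$ in an arc not parallel into a corner. A compression lowers area by $4$, and a $V$--compression lowers it by $2$. Afterwards discard any spheres and sideless disks. These are null--homologous, since $N$ is irreducible and $V$ is $\pi_1$--injective. The area has still gone down, unless the component concerned was a torus or sideless annulus and has been discarded entirely. So $F$ admits neither kind of compression, and in particular is $\pi_1$--injective.

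Double $N$ along $V$. The double of $F$ is incompressible, by the usual innermost circle and outermost arc argument applied to the intersection of a compressing disk with $V$. So it is $\pi_1$--injective. Now suppose a lift of $F$ had two corners in one cusp. A path in the lift joining them would double to a loop which is essential in the double of $F$, and inessential in the double of $N$. Hence $F$ is reduced.

(2) Take representatives as in (1), transverse and with disjoint sides. Since they admit neither kind of compression, an isotopy removes all circles of intersection which bound a disk in either one, and all arcs of intersection parallel into a corner of either one. The remaining intersections cut both surfaces into pieces of nonnegative area. So the oriented cut and paste sum is an $E$--surface, of area $\|z\|+\|z'\|$.

(3) Let $F$ represent $n\rho$. Counting intersections with $F$ gives a locally constant integer function on $N\setminus F$, which increases by $1$ across $F$. Away from the bands it is $0$ on $R_-$ and $n$ on $R_+$. For $1\le k\le n$, the components of $F$ between the values $k-1$ and $k$ represent $\rho$. So $a(F)\ge n\|\rho\|$. The reverse inequality follows from (2).

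(4) Let $E_0$ be the set of seams. A representative of $\rho$ has algebraically zero sides in every other band. Join adjacent sides of opposite orientation in pairs, and push them into $N$. This does not change the area. The resulting $E_0$--surface represents $\rho$, since $H_2(N,V_{E_0})\to H_2(N,V_E)$ is injective.
\end{proof}

\begin{defn}
A sutured structure is {\em taut} if its faces are reduced and $a(R_+)=a(R_-)=\|\rho\|$. It is {\em trivial} if $N=D^2\times I$ and $V=D^2\times\partial I$, and the only face is $\partial D^2\times I$.
\end{defn}

\subsection{Decomposition}

\begin{defn}
Let $N$ be taut. A {\em decomposing surface} is a reduced $E$--surface $S$, for some $E$, such that its sides miss the seams, every component meets $V$, no component is a boundary--parallel disk, and
$$\|\rho+[S]\|\ge\|\rho\|+a(S) \eqno(*)$$
\end{defn}

\begin{construct}
Cut $N$ along $S$ to get $N'$. Let $R'_+$ be the union of what remains of $R_+$ with the copy of $S$ lying on the negative side of $S$. Let $R'_-$ be the union of what remains of $R_-$ with the other copy. The seams of $N'$ are the old seams, together with one copy of each side of $S$. Both copies of $S$ keep their orientation.
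\end{construct}

\begin{lem}\label{pieces}
Every component of $N'$ is taut or trivial.
\end{lem}
\begin{proof}
The faces of $N'$ are assembled along essential arcs from pieces of nonnegative area. So by lemma~\ref{tree} we have a sutured structure, and $a(R'_\pm)=\|\rho\|+a(S)$. Take a surface in $N'$ with its sides along the seams, in the class of $R'_\pm$. After sliding its sides off the copies of $S$, it is an $E$--surface in $N$ which represents $\rho+[S]$. By $(*)$, both $R'_+$ and $R'_-$ have least area, and hence they do in each component.

Apply lemma~\ref{norm}(1), after omitting null--homologous sideless annuli. It shows that every face other than a sideless annulus is reduced. A sideless annulus face which is not a face of $N$ or a component of $S$ is a cycle of bigons, so it has an essential spanning arc. If it is $\pi_1$--injective, it is therefore reduced. If not, its boundary circles bound disk components of $V'$, and by irreducibility its component of $N'$ is trivial.
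\end{proof}

\begin{lem}\label{exists}
Let $N$ be taut.
\begin{enumerate}
\item Suppose every closed incompressible surface in $N$ is boundary--parallel. Then every $E$--surface $F$ is homologous in $H_2(N,\partial N)$ to a decomposing $E$--surface.
\item A disjoint union of bigons missing the seams, none of them boundary--parallel, is a decomposing surface.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By lemma~\ref{norm}, the sequence of integers $\|[F]+n\rho\|-n\|\rho\|$ is nonincreasing, and is bounded below by $-\|-[F]\|$. So it is eventually constant. For large $n$, a reduced representative of $[F]+n\rho$ of least area therefore satisfies $(*)$. By subadditivity, so does any union of its components. Discard the closed components and the boundary--parallel disks. Like $\rho$, these vanish in $H_2(N,\partial N)$.

(2) Such a surface $S$ is reduced and has area zero. So $\|\rho\|\le\|\rho+[S]\|+\|-[S]\|=\|\rho+[S]\|$.
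\end{proof}

\section{Ordering the cusps}\label{circle}

In this section we build circular orders from the bottom of a hierarchy to the top, and prove Theorem B.

\subsection{The inductive hypothesis}

\begin{defn}
A connected taut $N$ is {\em orderable} if $X(N)$ has a $\pi_1(N)$--invariant circular order with the following properties, for every lift $f$ of a face.
\begin{enumerate}
\item[(O1)] The order restricts to the natural order on $X_f$.
\item[(O2)] If $g\in\pi_1(N)$ preserves a cut of $X(N)$, and some power $g^p\ne1$ preserves $f$, then $g$ preserves $f$.
\end{enumerate}
A trivial $N$ has two cusps and no fundamental group, and we count it as orderable.
\end{defn}

Property (O2) is what will let us break ties. The base of the induction is the following theorem, stated in its planar dual form.

\begin{thm}[Lucchesi--Younger \cite{LY}]\label{LY}
In a finite planar directed graph, the greatest number of edge--disjoint directed cycles equals the least size of a set of edges meeting every directed cycle.
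\end{thm}

\begin{lem}\label{ball}
A taut ball is orderable.
\end{lem}
\begin{proof}
We may assume $R\ne\emptyset$. The faces and the components of $V$ are then disks. Let $\Gamma$ be the planar directed graph whose vertices are the cusps and whose edges are the $m$ seams. Let $E$ be the set of seams, so that $H_2(N,V_E)=H_1(\Gamma)$. The $r_\pm$ faces of $R_\pm$ partition the edges into simple directed cycles, and $a(R_\pm)=m-2r_\pm$.

Take a largest family of edge--disjoint simple directed cycles, and let $k$ be its size. Since $\Gamma$ is Eulerian, the family uses every edge. A simple cycle of length $l$ bounds an $E$--surface which is a disk of area $l-2$. Subadditivity gives $\|\rho\|\le m-2k$, so $r_\pm\ge k$ by tautness.

By theorem~\ref{LY}, some set $\Phi$ of $k$ edges meets every directed cycle. So each face has exactly one edge in $\Phi$. Since $\Gamma\setminus\Phi$ is acyclic, the cusps can be linearly ordered so that all its edges increase. Going around any face, we then increase along every edge but one. So the induced circular order satisfies (O1), and (O2) is vacuous.
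\end{proof}

\subsection{Gluing}

\begin{lem}\label{gluing}
Let $S$ be a decomposing surface for a connected taut $N$. If every component of $N'$ is an orderable handlebody (possibly a ball), then $N$ is orderable.
\end{lem}
\begin{proof}
We use the notation of lemma~\ref{tree}, with $G=\pi_1(N)$, and orient $T$ by the co--orientation of $S$. A {\em tile} is a lift of $S$, or a component of $\til R_+$ or $\til R_-$ cut along $\til S$. By (O1) for the pieces, each $X_v$ induces the natural order on the cusps of each tile in $\partial N_v$.

Let $F$ be a lift of a face of $N$, or of a face of a nontrivial piece. It is a union of tiles, glued along compact arcs in the pattern of a tree $T_F$. No nontrivial deck transformation preserves an edge of $T_F$. So if $g$ preserves $F$ and $g^p\ne1$, then $g$ and $g^p$ have the same unique fixed vertex in $T_F$, or the same axis. Together with (O2) for the pieces, this gives:
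\begin{itemize}
\item[$(\dagger)$] If $g\in G_v$ preserves a cut of $X_v$, and $g^p\ne1$ preserves a tile in $\partial N_v$, then $g$ preserves that tile.
\end{itemize}

{\noindent\bf Step 1: the order.}
Hypotheses (1) and (2) of theorem~\ref{amalgam} hold. For (3), let $H\subset G_v$ be the stabilizer of a cut, and let $e$ be an edge at $v$. The group $H$ is free, hence bi--orderable. The stabilizer $H_e$ is cyclic by lemma~\ref{cyclic}. If it is trivial, the orbit $He$ is a copy of $H$. Otherwise $(\dagger)$ shows that $H_e$ is the centralizer in $H$ of its generator, so $He$ is a copy of a conjugacy class. Either way a bi--order on $H$ gives an invariant linear order on $He$. Arranging the orbits in any order proves (3). So we obtain an invariant circular order on $X(N)$ which extends those on the $X_v$.

Suppose two naturally ordered unions of tiles are glued along an arc from $a$ to $b$, on which they induce opposite orientations. Then the cusps of one lie in $[a,b]$ and those of the other in $[b,a]$, so their union is naturally ordered. Property (O1) follows by induction over finite subtrees of $T_f$.

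{\noindent\bf Step 2: gaps.}
From now on let $f$ be a lift of a face of $R_+$. For $R_-$, interchange positive and negative throughout. Let $\alpha\subset f$ be a side of a lift $s$ of $S$, running from $a$ to $b$ in $\partial s$. We call $(a,b)$ the {\em gap} of $\alpha$. It contains no cusp of $s$, and distinct sides of $s$ have disjoint gaps. Let $f_\alpha$ be the half of $f$ which leaves $\alpha$ on the negative side of $s$. We claim:
\begin{itemize}
\item[$(\ddagger)$] All cusps of $f_\alpha$ lie in $[a,b]$, and $f_\alpha$ contains no other side of $s$.
\end{itemize}
The first tile of $f_\alpha$ lies in the same face of $\til{R'_+}$ as $s$, so $\alpha$ runs from $b$ to $a$ in $\partial f_\alpha$. The first assertion now follows from (O1). Another side of $s$ in $f_\alpha$ would therefore have its ends in $a$ and $b$, making $s$ a bigon. Its boundary would lie in the simply connected set $f\cup a\cup b$. It would then cover a boundary--parallel disk, which is excluded. This proves $(\ddagger)$.

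{\noindent\bf Step 3: property (O2).}
Suppose $g$ preserves a cut, and $\gamma=g^p\ne1$ preserves $f$, where $p>0$. There is a $\gamma$--equivariant simplicial map $T_f\to T$.

First suppose $g$ fixes a cusp $x$ of $f$. Then $f\cap x$ is connected and $\gamma$--invariant, so it is a boundary line of $x$. In the fundamental group of a compact orientable surface, the stabilizer of a boundary line is closed under taking roots. So $g$ preserves this line, and $gf=f$. We may therefore assume that $g$ fixes no cusp of $f$.

Next suppose $g$ has an axis in $T$, and let $s$ be the lift of $S$ dual to an edge of the axis. Replacing $g$ by $g^{-1}$ if necessary, $g$ translates towards the negative side of $s$. For $i=0,1$, the element $\gamma$ has an axis in $T_{g^if}$. Let $\alpha_i$ be the last side of $s$ which this axis crosses. If $gf\ne f$, then $\alpha_0\ne\alpha_1$, so their gaps $J_0,J_1$ are disjoint.

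Let $x$ be a cusp of $f$. The sequence $g^mx$ is strictly monotone with respect to the cut. For large $n$, the point $g^{pn+i}x$ is a cusp of $(g^if)_{\alpha_i}$, so by $(\ddagger)$ it eventually lies in $J_i$. But $J_0$ is a union of at most two convex sets for the cut, so a monotone sequence cannot enter and leave it infinitely often. Hence $gf=f$.

Finally suppose $g$ fixes a vertex of $T$. Applying $(\dagger)$ one edge at a time, we see that $g$ fixes every vertex which $\gamma$ fixes. Let $\ell$ be the fixed vertex or axis of $\gamma$ in $T_f$. Its image in $T$ is connected and $\gamma$--invariant, so it contains a vertex $v$ fixed by $\gamma$, and hence by $g$. If $\ell$ is a single tile, then $g$ preserves it by $(\dagger)$, and $gf=f$.

Otherwise let $\dots,t_0,t_1,\dots$ be the tiles of $\ell$ in $\partial N_v$, in order. Between $t_j$ and $t_{j+1}$, the line $\ell$ leaves $N_v$ and returns through two distinct sides of one lift $s_j$ of $S$. By $(\ddagger)$, the piece $N_v$ is on the negative side of $s_j$. So all the $t_j$ and $s_j$ lie in a single face $F$ of $N_v$, and they form a $\gamma$--invariant line in $T_F$. By (O2) for the piece, $g$ preserves $F$. It therefore preserves this line, and takes $t_0$ to some $t_j$. Once again $gf=f$.
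\end{proof}

\subsection{Handlebodies}

A {\em polygon system} in a taut $N$ is a finite family $\D$ of disjoint disks which are surfaces in $(N,V)$, miss the seams, and cut $N$ into balls. If $n(D)\ge2$ denotes the number of sides of $D$, the {\em complexity} of $\D$ is
$$c(\D)=\sum_{D\in\D}(n(D)-2)^2$$
A disk with different balls on its two sides may be deleted from a polygon system. In particular this applies to boundary--parallel disks. The induction below is modelled on Scharlemann's use of the index of compressing disks \cite{Sch}.

\begin{thm}\label{handlebody}
A connected taut $N$ which has a polygon system is orderable.
\end{thm}
\begin{proof}
We induct on $c=c(\D)$. If $c=0$, all the disks are bigons. Delete the boundary--parallel ones. The rest form a decomposing surface which cuts $N$ into balls, so lemmas~\ref{pieces}, \ref{ball} and \ref{gluing} apply.

If $c>0$, choose $D_0\in\D$ with at least three sides. Let $E$ consist of the seams and the sides of $\D$. A handlebody contains no closed incompressible surface. So lemma~\ref{exists} gives a decomposing $E$--surface $S$ homologous to $D_0$ in $H_2(N,\partial N)$. We take its sides disjoint from those of $\D$, so that $S$ meets $\D$ in circles and in arcs with ends in $V$.

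The circles can be removed by an isotopy of $\D$. Since $S$ is reduced, an inessential arc cuts off a disk from $S$ together with an arc in a corner. Use an outermost such disk to boundary compress a member $D$ of $\D$. This replaces $D$ by two disks $D',D''$, which share out its sides, and the new family still cuts $N$ into balls. Neither disk has exactly one side. If both have at least two, the complexity has dropped, and we are done by induction. Otherwise one of them is sideless, hence boundary--parallel, and we delete it. The other has the same sides and the same class in $H_2(N,\partial N)$ as $D$, and has fewer intersections with $S$. So we may assume that $S\cap\D$ consists of essential arcs.

Each piece of $S$ in a ball of $N\setminus\D$ is $\pi_1$--injective in $S$, and so is a disk. Thus the pieces of $\D$ form a polygon system in each component $N_1$ of $N'$. A disk with $n$ sides has been cut into disks with $n_j\ge2$ sides, where $\sum(n_j-2)=n-2$. So the system in $N_1$ has complexity at most $c$. If equality holds, this system contains a piece $D_0^*$ of $D_0$ with $n(D_0)$ sides.

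We claim that $D_0^*$ has different balls on its two sides. Otherwise there is a loop which misses $S$, and meets $\D$ exactly once, transversely in $D_0$. This is impossible, since $S$ and $D_0$ are homologous. So we may delete $D_0^*$, and lower the complexity.

By lemma~\ref{pieces} and induction, every component of $N'$ is an orderable handlebody. Lemma~\ref{gluing} completes the proof.
\end{proof}

\subsection{Proof of Theorem B}

We may assume that $\partial Y$ is nonempty and contains no sphere.

Suppose first that every closed incompressible surface in $Y$ is boundary--parallel. Put $V=\partial Y$ and $R=\emptyset$, which is a taut sutured structure. The image of $H_2(Y,\partial Y;\mathbb Q)$ in $H_1(\partial Y;\mathbb Q)$ is Lagrangian, so it projects nontrivially to the homology of each boundary component. Choose an integral class whose boundary is nonzero on every component. By lemma~\ref{exists} it is represented by a decomposing surface $S$.

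A closed incompressible surface in the complement of $S$ would be parallel to a component $B$ of $\partial Y$. The part of $S$ in the product region would then show that $\partial S\cap B$ is null--homologous in $B$. So there is no such surface, and the components of $Y$ cut along $S$ are handlebodies.

These handlebodies are taut, have no seams, and their faces are copies of the components of $S$. In each one choose disks cutting it into balls, and isotope their boundaries to cross the boundaries of the faces minimally. A disk whose boundary lies in $V'$ or in a face is boundary--parallel, and we delete it. The others have essential sides, because the faces are reduced. So we have a polygon system. Theorem~\ref{handlebody} and lemma~\ref{gluing} now give an invariant circular order on $X(Y)$.

In general, Haken finiteness lets us cut $Y$ along closed incompressible surfaces into pieces of the kind just considered. Take the dual tree in $\til Y$, and add a terminal edge for each boundary component of $\til Y$. The edges at the vertex of a piece are the boundary components of that piece, so the previous case makes this tree equivariantly planar. Walking around it orders the terminal edges. \qed

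\section{Flattening}\label{flattening}

We return to an essential lamination $\Lambda$ of $M$. In this section we put a circular order at each place where the leaf space branches, and assemble these orders into a flattening. For background on the structure of $\Lambda$, see \cite{GO} and \cite[\S\S 2--3]{CD}.

\subsection{Complementary regions}

\begin{lem}\label{region}
Let $C$ be a closed complementary region of $\Lambda$. Then the boundary leaves of $\til C$ have a $\pi_1(C)$--invariant circular order.
\end{lem}
\begin{proof}
The manifold $C$ is irreducible, with incompressible boundary. It is the union of compact guts and an $I$--bundle, meeting along annuli, and the fibers of the $I$--bundle lift to arcs joining distinct leaves. We may assume that $\til C$ has more than two boundary leaves.

Exhaust $C$ by compact connected submanifolds $C_n$, each the union of the guts with the part of the $I$--bundle over a compact subsurface. Enlarge $C_n$ so that the closure of every component of its complement is noncompact. The frontier $A_n$ of $C_n$ consists of annuli. A compressible one would cut off a ball. This ball would have to be $C_n$, and then $\til C$ would have only two boundary leaves. So $A_n$ is incompressible, and each of its lifts meets two distinct leaves, in one line each.

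Put $V_n=C_n\cap\partial C$. As in lemma~\ref{tree}, the pair $(C_n,V_n)$ is irreducible with $V_n$ $\pi_1$--injective, and its cusps form a subset $X(C_n)$ of the set of boundary leaves of $\til C$. These subsets exhaust the boundary leaves, and the subgroups $\pi_1(C_n)$ exhaust $\pi_1(C)$.

Let $Y_n$ be the double of $C_n$ along $A_n$, or $C_n$ itself if $A_n$ is empty. The annuli are incompressible and their spanning arcs are essential. So by the innermost circle and outermost arc argument, $Y_n$ is irreducible with incompressible boundary. Folding retracts $(Y_n,\partial Y_n)$ onto $(C_n,V_n)$, so $X(C_n)$ injects equivariantly into $X(Y_n)$. By Theorem B, the set $X(C_n)$ has a $\pi_1(C_n)$--invariant circular order. Pass to a subsequence along which these orders converge on every triple. The limit is the required order.
\end{proof}

\subsection{Stars}

Let $H$ be a half-space, and look at the other side of its boundary leaf. There are two possibilities.

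If the leaf is isolated on that side, it bounds a complementary region. The boundary leaves of this region bound disjoint half-spaces, one of which is $H$, and together these contain every leaf.

Otherwise leaves converge to it monotonically, bounding half-spaces $H_1\supset H_2\supset\cdots\supset H$. The frontier of $P=\bigcap H_i$ is the union of the limit leaves of this sequence. Since the $\partial H_i$ are connected and nested, they approach each limit leaf from one side only. So $P$ is a disjoint union of half-spaces, one for each limit leaf. If there is more than one, the limit leaves form a cataclysm.

In either case we call the resulting family of half-spaces a {\em star}. It is determined by any one of its members. Each member gives a {\em direction} of the star, namely the set of leaves it contains. In the second case there is one more direction, the {\em outer} one, consisting of the leaves not in $P$. The directions partition the leaves of $\til\Lambda$, and have the following property.
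\begin{itemize}
\item[(D)] Any finite set of leaves in one direction lies in a half-space, all of whose leaves are in that direction.
\end{itemize}
For the outer direction, take the half-space opposite to $H_i$ with $i$ large.

Call a set of distinct leaves {\em facing} if none of them separates two others.

\begin{lem}\label{center}
For each facing triple $\lambda_1,\lambda_2,\lambda_3$ there is a unique star for which they lie in three distinct directions. We call it their {\em center}.
\end{lem}
\begin{proof}
Let $\HH_i$ be the family of half-spaces which contain $\lambda_i$ and are disjoint from the other two leaves. It is nonempty and nested. Observe that if a half-space contains $\lambda_2,\lambda_3$ and is disjoint from $\lambda_1$, then the opposite half-space belongs to $\HH_1$, because the triple is facing.

If $\HH_1$ has a largest member $H$, take the star of $H$. The leaves $\lambda_2,\lambda_3$ are not in the direction of $H$. If they shared a direction, (D) and the observation would produce a larger member of $\HH_1$.

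If there is no largest member, take an increasing cofinal sequence in $\HH_1$. The opposite half-spaces decrease to a set $P$ which contains $\lambda_2$ and $\lambda_3$. Their boundaries accumulate on the frontier of $P$, so $P$ is the union of a star, and $\lambda_1$ lies in its outer direction. If $\lambda_2,\lambda_3$ lay in a single member of the star, the observation would produce a largest member of $\HH_1$. This proves existence.

For uniqueness, let $\Delta_i$ be the direction containing $\lambda_i$ at some center. By (D), every leaf of $\Delta_i$ lies in a member of $\HH_i$. Conversely, (D) shows that a leaf cannot separate two leaves which are both outside its own direction. So the boundary of any $H\in\HH_i$ lies in $\Delta_i$, and then by (D) all leaves in $H$ do. Thus the three directions are determined by the triple. At most one of them is outer, and any other determines the star.
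\end{proof}

\subsection{Proof of Theorem A}

Suppose $\Lambda$ has orderable cataclysms. We choose a circular order on the directions of every star, equivariantly. At a complementary region, use lemma~\ref{region}. At a cataclysm, use the given linear order, and close it up with the outer direction. All other stars have only two directions.

For a facing triple, let $\omega(\lambda_1,\lambda_2,\lambda_3)$ be the circular order of their directions at their center. This function is alternating and invariant. If a leaf $\kappa$ separates $\lambda_1$ from $\lambda_2$ and $\lambda_3$, then $\kappa$ is in the same direction as $\lambda_1$ at the center, so
$$\omega(\kappa,\lambda_2,\lambda_3)=\omega(\lambda_1,\lambda_2,\lambda_3)\eqno(**)$$

We claim that $\omega$ is a circular order on any facing quadruple. Consider the center of $\lambda_1,\lambda_2,\lambda_3$. If $\lambda_4$ lies in a fourth direction, the claim is clear. Otherwise it shares a direction with $\lambda_1$, say. By (D), some leaf $\kappa$ separates $\lambda_1,\lambda_4$ from $\lambda_2,\lambda_3$. By $(**)$, the values of $\omega$ on the quadruple are those obtained by collapsing the middle edge of a planar tree with two trivalent vertices. This proves the claim.

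Now take any finite set of leaves. The leaves adjacent to a vertex of the dual tree are facing, so $\omega$ makes this tree planar. By $(**)$, omitting a leaf collapses an edge of the planar tree. So the circular orders obtained by walking around these trees are compatible with one another, and they define a flattening.

Conversely, suppose we have a flattening, and consider a cataclysm approached by leaves $\nu_i$. The leaves of the cataclysm together with any one $\nu_i$ are facing, so the flattening orders them circularly. Removing $\nu_i$ leaves a linear order on the cataclysm. Any two approximating leaves are separated from the cataclysm by a third, so this order does not depend on which one is used. It is therefore invariant under the stabilizer.

It remains to produce the action. Let $Z$ be the set of half-spaces bounded by the leaves in one $\pi_1(M)$--orbit. It is countable, and a flattening gives it an invariant circular order. The stabilizer of a half-space acts freely and properly discontinuously on the boundary plane, preserving orientation. So it is the fundamental group of an orientable surface, and is left--orderable. Lemma~\ref{realize} gives a faithful action of $\pi_1(M)$ on a circle containing $Z$. The two half-spaces of each leaf form a pair of points in this circle, and distinct leaves give unlinked pairs. The closure of this set of pairs is an invariant lamination. \qed

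\subsection{Consequences}

\begin{cor}
Let $M$ be a closed, orientable $3$--manifold with an essential lamination which is tight, or has orderable cataclysms. Then some finite cyclic cover of $M$ has left--orderable fundamental group. If $M$ is an integer homology sphere, then $\pi_1(M)$ is left--orderable.
\end{cor}
\begin{proof}
The manifold $M$ is irreducible \cite{GO}, and $\pi_1(M)$ is circularly orderable by Theorem A. Ba and Clay \cite[Theorem 1.1]{BC} show that a compact, connected, $\mathbb P^2$--irreducible $3$--manifold has circularly orderable fundamental group if and only if some finite cyclic cover has left--orderable fundamental group. A homology sphere has no nontrivial cyclic cover.
\end{proof}

\begin{cor}\label{weeks}
Any essential lamination of the Weeks manifold has a cataclysm which is not orderable. In particular, this cataclysm has nontrivial stabilizer.
\end{cor}
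\begin{proof}
The fundamental group of the Weeks manifold has no faithful action on the circle \cite{CD}.
\end{proof}

Calegari and Dunfield excluded tight laminations from the Weeks manifold by first using Agol's volume estimate \cite{Ag}, which needs tightness, to reduce to solid torus guts. No volume estimate is used here.

\section{What remains}\label{questions}

This section contains no theorems. We record two questions which the construction leaves open.

{\noindent\bf Non--orderable cataclysms:}
These do occur. For instance, a solid torus may be filled with a stack of monkey saddles, in such a way that its core cyclically permutes the leaves on which the stack limits. For taut foliations the universal circle copes with this by keeping the circles at infinity of the leaves, whereas a flattening collapses each leaf to a chord. Can the two constructions be combined, to give a circle for every essential lamination? A positive answer would prove the conjecture of Calegari and Dunfield \cite{CD} that the Weeks manifold has no essential lamination. Corollary~\ref{weeks} falls short of this.

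{\noindent\bf Euler classes:}
The order at each orbit of complementary regions may be reversed independently, as in the flips of \cite[\S 3]{CD}. For guts other than solid tori there is also a choice of hierarchy. Which Euler classes arise from the flattenings of a given lamination?

\end{document}
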